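# Fraunhofer Patterns in Atomic Josephson Junctions beyond Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations show that a synthetic magnetic field modulates the critical current of an atomic Josephson junction. Existing analytical patterns for such unscreened junctions assume that the tunneling current is too weak to affect the phase. Here, we remove this assumption. Within superfluid hydrodynamics, we derive the high-field pattern throughout the crossover from weak to strong coupling. The critical current is a closed-form envelope multiplied by the modulation of a two-junction interferometer with loop inductance. Coupling fills in the zeros, washes out the fringes, and changes the decay law. The envelope follows from a positivity bound for a Landau–Zener problem, and we prove that this bound is asymptotically attained. The result holds for any bounded, nonnegative field profile and also applies to narrow superconducting films.

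---

The dependence of a Josephson critical current on magnetic flux is a classic probe of phase coherence [1,2]. Between bulk superconductors, a short junction produces the Fraunhofer pattern. In a long junction the tunneling current acts back on the phase, a problem that Owen and Scalapino solved by integrating the local sine-Gordon equation [3].

Geier *et al.* recently found Fraunhofer-like patterns in Gross–Pitaevskii simulations of an atomic junction in a synthetic field [4]. They observed a stretched period and nonlinear phase profiles, and noted that the usual distinction between short and long junctions does not carry over directly. The closest theory concerns narrow superconducting films, where screening is also negligible [5–7]. Moshe, Kogan, and Mints derived the nonlocal phase equation for a uniform field and recognized that the edges carry the current at high field [6]. Both they and Clem [7] obtained the pattern by neglecting the back-action of the tunneling current. Exact nonlinear solutions are known for infinite junctions [8,9], but to our knowledge the pattern of a finite junction has not been derived beyond weak coupling.

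Here, we derive that pattern at high field with the full nonlinearity retained. We also give a criterion separating short from long junctions and compute the period for the setup of Ref. [4] without fit parameters.

*Physical origin of the pattern.—* No superfluid crosses the channel walls, so the gradient of the phase difference $\varphi(y)$ vanishes at both ends of the junction. At high field, the current $J_c\sin\varphi$ oscillates rapidly and cancels everywhere except in two Fresnel zones around these stationary points. The current through each zone then spreads into the reservoirs, with two effects. It distorts the phase inside the zone, which changes the maximum current the zone can carry. It also shifts the phase of one zone relative to the other, as a loop inductance would.

*Theoretical framework.—* We consider a two-dimensional condensate of atoms of mass $m$ in an infinite channel $0<y<L$, in the rest frame of a thin barrier at $x=0$. The reservoirs have uniform density $n_0$ and contain no vortices. The barrier carries the current density $J_c\sin\varphi$, a relation checked numerically in Ref. [4]. This hydrodynamic model is appropriate when the flow is slow compared with sound, and the healing length and barrier thickness are the smallest lengths.

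The synthetic field is $B(x)=B_0f(x/L)$ with $B_0>0$, where $f\ge0$ is any fixed, bounded, nonzero profile. The flux quantum is $\Phi_0=2\pi\hbar/q$, with synthetic charge $q>0$. Stationary states with total current $I$ obey (see End Matter)

$$
\lambda\,\Lambda(\varphi-\varphi_B)+\sin\varphi=\frac{I}{J_cL},\qquad \lambda=\frac{\hbar n_0}{2mJ_c}. \tag{1}
$$

The operator $\Lambda$ multiplies $\cos(n\pi y/L)$ by $n\pi/L$, and $\lambda$ is the nonlocal Josephson length. The field-induced phase $\varphi_B$ has zero mean and gradient

$$
\varphi_B'(y)=\frac{4}{\Phi_0}\int dx\,B(x)\arctan\frac{\sin(\pi y/L)}{\sinh(\pi|x|/L)}. \tag{2}
$$

For uniform $B$, Eq. (1) is equivalent to the equation of Ref. [6]. The critical current $I_c$ is the largest $I$ for which it has a solution.

The field enters our result through the total phase drop $\Delta$ and the width $a<L/2$ of a Fresnel zone, defined by

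$$
\Delta=\varphi_B(L)-\varphi_B(0),\qquad a\,\varphi_B'(a)=1. \tag{3}
$$

The coupling strength is $\kappa=a/\lambda$.

*Fraunhofer patterns beyond weak coupling.—* Define $\eta>0$ and $I_*$ by

$$
\cosh\eta=1+\frac{\pi\kappa^2}{4},\qquad I_*=\frac{\hbar n_0}{2m}\,(\eta+\sinh\eta). \tag{4}
$$

Our main result is that, as $B_0L^2/\Phi_0\to\infty$,

$$
\boxed{\;I_c=I_*\left[S\!\left(\Delta-\frac{\pi}{2},\ \frac{2\eta}{\pi}\ln\frac{L}{a}\right)+o(1)\right]\;} \tag{5}
$$

The error vanishes uniformly for $0<\kappa\le\kappa_{\max}$, where $\kappa_{\max}$ is any fixed number. The function $S$ is the normalized critical current of a symmetric dc SQUID with loop inductance [2]:

$$
\begin{gathered}
S(\chi,b)=\max\left\{\tfrac12(\sin\theta_1+\sin\theta_2)\;:\;G(\theta_1,\theta_2)=\chi\right\},\\
G=\theta_2+b\sin\theta_2-\theta_1-b\sin\theta_1 .
\end{gathered} \tag{6}
$$

Below, $\chi$ and $b$ denote the two arguments in Eq. (5).

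The envelope has the limits

$$
I_*\simeq\sqrt{2\pi}\,J_ca\quad(\kappa\ll1),\qquad I_*\simeq\frac{\pi}{4}\frac{J_ca^2}{\lambda}\quad(\kappa\gg1). \tag{7}
$$

It therefore changes from linear to quadratic in $J_c$. If $B$ is continuous and positive at the barrier, Eq. (2) gives $a^{-2}\simeq[8B(0)/\Phi_0]\ln(L/a)$. The two limits then decay as $(B_0\ln B_0)^{-1/2}$ and $(B_0\ln B_0)^{-1}$.

The fringe contrast is set by $b$. Since $S(\chi,0)=|\cos(\chi/2)|$, the limit $b\to0$ recovers the high-field form of the weak-coupling theory [6,7]. The minima rise as $S(\pi,b)\simeq b/2$, and $S\to1$ for all $\chi$ as $b\to\infty$. A junction with $L\gg\lambda$ thus first shows an almost fringeless decay as the field increases. Deep fringes appear only when $a\ln(L/a)\lesssim\lambda$.

*Maximum current of an edge.—* We now show where Eq. (4) comes from. The Supplemental Material (SM) supplies all error estimates and completes the proof of Eq. (5).

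Set $s=y/a$, $R=L/a$, $u=\varphi-\varphi_B$, and $j=\kappa\sin\varphi$, and extend these functions evenly with period $2R$. With $\bar j$ the mean of $j$, Eq. (1) becomes

$$
\Lambda u=\bar j-j,\qquad I=\frac{\hbar n_0}{2m}\int_0^R j\,ds. \tag{8}
$$

Let $\zeta=s+it$ with $t=x/a$. The flow generated by the tunneling current is described by

$$
v(\zeta)=\frac{2}{\pi}\int_0^\infty\frac{\zeta\,j(s')}{\zeta^2-s'^2}\,ds'. \tag{9}
$$

This function is analytic for $t>0$, imaginary on the wall $s=0$, and equal to $u'-ij$ on the junction. Near the edge, $\partial_s\varphi_B\to s$ at high field. Hence $w=\zeta+v$ approaches $\varphi'-i\kappa\sin\varphi$ on the junction.

Motivated by the integrability of the boundary sine-Gordon model [10], we use $w$ as the potential of a Zakharov–Shabat system [11] with a real parameter $z$:

$$
\partial_\zeta\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}=\frac i2\begin{pmatrix}w&z\\ 1&-w\end{pmatrix}\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}. \tag{10}
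$$

Each boundary conserves one quadratic form:

$$
\begin{aligned}
D&=|\psi_1|^2-z|\psi_2|^2 &&\text{along the wall},\\
N&=|\psi_1|^2+z|\psi_2|^2+2\kappa\,\mathrm{Re}\,(e^{i\varphi}\bar\psi_1\psi_2) &&\text{along the junction}.
\end{aligned} \tag{11}
$$

Far from the corner $\zeta=0$, Eq. (10) is a Landau–Zener problem [12]. We follow its adiabatic solution, $\psi_2/\psi_1\simeq1/2\zeta$, through the reservoir from $\zeta=iM$ to $\zeta=M$, with $1\ll M\ll R$. This gives

$$
N/D\simeq e^{Q_1+\pi z/4},\qquad Q_1=\int_0^Mj\,ds. \tag{12}
$$

The unknown nonlinear profile enters only through the edge current $Q_1$.

Both forms can also be evaluated at the corner. With $\alpha_1=\varphi(0)$, direct expansion gives

$$
\begin{gathered}
zN^2-(z-\kappa^2)D^2=|Z|^2,\\
Z=2z\psi_1\psi_2+\kappa\left(e^{-i\alpha_1}\psi_1^2+ze^{i\alpha_1}\psi_2^2\right).
\end{gathered} \tag{13}
$$

In the high-field limit, every stationary state therefore satisfies

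$$
z\,e^{2Q_1+\pi z/2}\ge z-\kappa^2\quad\text{for all real }z. \tag{14}
$$

Let $F(z)=\frac12\ln(1-\kappa^2/z)-\pi z/4$. Then $Q_1\ge F(z)$ for $z>\kappa^2$, and $Q_1\le F(z)$ for $z<0$. The maximum of $F$ on the first interval and its minimum on the second occur at $z_\pm=(2/\pi)(e^{\pm\eta}-1)$, where $1-\kappa^2/z_\pm=e^{\mp\eta}$. Consequently,

$$
-Q_+\le Q_1\le Q_-,\qquad Q_\pm=\tfrac12\left[\eta\pm(e^{\pm\eta}-1)\right]. \tag{15}
$$

A winding-number argument shows that $Z$ vanishes in suitable states, so both bounds are sharp (SM, Sec. IV).

Since $Q_+>Q_-$, a single edge is nonreciprocal. The symmetry $\varphi(y)\to-\varphi(L-y)$ gives the opposite range, $-Q_-\le Q_2\le Q_+$, at the other edge. The largest total current is $Q_-+Q_+=\eta+\sinh\eta$, which is Eq. (4).

*Conclusion.—* We have obtained the high-field interference pattern of an unscreened Josephson junction from weak to strong coupling. It provides a nonlocal counterpart of the high-field Owen–Scalapino result. It also applies to vortex-free superconducting strips much narrower than the Pearl length, which obey the same phase equation.

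Equation (5) is proved for the hydrodynamic model, which does not resolve the density in vortex cores. It is asymptotic, and we expect convergence to be only logarithmic in general. It need not be quantitative for the few lobes simulated in Ref. [4], which we address in the End Matter. Finally, $I_c$ is the threshold for the existence of stationary states, so a sudden drive may switch the junction at a lower current.

## End Matter

### Derivation of the phase equation

We use a stream function as in Ref. [6], writing the superfluid velocity as $(\partial_y\Sigma,-\partial_x\Sigma)$. Its vorticity is $-qB/m$ in the reservoirs, and its $y$ component jumps by $\hbar\varphi'/m$ across the barrier. Thus

$$
\nabla^2\Sigma=\frac qmB(x)-\frac\hbar m\varphi'(y)\,\delta(x).
$$

With $p_n=n\pi/L$, expand $\varphi=\varphi_0+\sum_n\varphi_n\cos p_ny$ and $\Sigma=Iy/(n_0L)+\sum_n\Sigma_n(x)\sin p_ny$. The bounded solution has $\Sigma_n(0)=-(\hbar/2m)(\varphi_n-\varphi_{B,n})$. Here $\varphi_{B,n}=0$ for even $n$, and for odd $n$

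$$
-p_n\varphi_{B,n}=\frac{8}{n\Phi_0}\int dx\,B(x)\,e^{-p_n|x|}. \tag{16}
$$

Summing this series gives Eq. (2). The condition $n_0\partial_y\Sigma(0,y)=J_c\sin\varphi$ gives Eq. (1).

Stationary states exist exactly for $|I|\le I_c$, by the argument used for interface depinning in Ref. [13]. An energy minimizer provides a state with $I=0$. The set of states is compact modulo $2\pi$, so $I_c$ is attained, and reflection gives a state with current $-I_c$. After a shift by a multiple of $2\pi$, these two are ordered super- and subsolutions for every intermediate current. Monotone iteration with the order-preserving operator $(1+\lambda\Lambda)^{-1}$ then yields a solution.

### Current–phase relation at finite flux

Let $\epsilon=L/(\pi\lambda)$, and fix the mean phase $\varphi_0$. Write $\varphi=\phi+u$ with $\phi=\varphi_0+\varphi_B$. Equation (1) reads $u=-\epsilon\,\mathcal G\sin(\phi+u)$, where $\mathcal G$ removes the mean and divides the $n$th harmonic by $n$.

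For $\epsilon<1$, this map is a contraction in the root-mean-square norm, so each $\varphi_0$ has a unique state at every flux. For $\epsilon>1$, uniqueness already fails at zero field. There the state $\varphi=\pi$ is unstable to $\cos(\pi y/L)$ at fixed $\varphi_0$, so the constrained energy minimizer is a second state. In this sense, $L=\pi\lambda$ is the boundary between short and long junctions.

The same map gives $\|u\|\le\epsilon$ and $\|u+\epsilon\mathcal G\sin\phi\|\le\epsilon^2$. Let $c_n$ be the average of $e^{i\varphi_B}\cos p_ny$. Reflection symmetry implies $c_n^2=(-1)^n|c_n|^2$. Expanding the average of $\sin(\phi+u)$, we obtain

$$
\begin{gathered}
\left|\frac{I}{J_cL}-c_0\sin\varphi_0-\epsilon H\sin2\varphi_0\right|\le\frac32\epsilon^2,\\
H=\sum_{n\ge1}\frac{(-1)^{n+1}|c_n|^2}{n}.
\end{gathered} \tag{17}
$$

The second harmonic has the same origin as in junctions with alternating coupling [14].

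As an estimate, keeping only the first harmonic of $\varphi_B$ makes the $|c_n|$ Bessel functions. Then $H>0$ across the main lobe at nonzero flux, and $H\approx0.19$ at the first node. A positive $H$ moves the current maximum below $\varphi_0=\pi/2$. This offers a static explanation for the switching at $|\varphi_0|<\pi/2$ that Ref. [4] attributes to a dynamical instability.

### Period for the simulated geometry

Reference [4] uses $B=B_0(1+x^2/\ell^2)^{-3/2}$, with flux $\Phi=2B_0\ell L$. Equation (16) gives

$$
\Delta=\frac{16}{\pi}\frac{\Phi}{\Phi_0}\sum_{n\ \mathrm{odd}}\frac{h(n\pi\ell/L)}{n^2},\qquad h(p)=\frac{\pi p}{2}\left[\mathbf H_1(p)-Y_1(p)\right]-p,
$$

where $\mathbf H_1$ is a Struve function and $Y_1$ a Bessel function. For the simulated ratio $\ell/L=1/6$, the sum is $0.687+0.047+0.012+\dots\approx0.758$. The phase $\Delta$ therefore advances by $2\pi$ every $1.63\,\Phi_0$.

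The fluxes with which Ref. [4] illustrates its side lobes, $\Phi/\Phi_0=2.4$, $4$, $5.6$, and $7.2$, are spaced by $1.6$. This is only a consistency check, since those values are not measured extrema.

---

# Supplemental Material

Here we prove Eq. (5). Sections I and II control the field-induced phase and the interior of the junction. Section III establishes the edge bounds, and Sec. IV gives a criterion for their saturation. Section V joins the two edges.

It suffices to consider sequences with $B_0L^2/\Phi_0\to\infty$ and $\kappa\to\kappa_\infty\in[0,\kappa_{\max}]$. Constants $c,C>0$ depend only on $f$, $\kappa_{\max}$, and the bounded range of $z$ in use. The symbol $o(1)$ denotes an error that vanishes, uniformly over states, when first the field and then $M$ tend to infinity. We write $\alpha_2=\varphi(R)$ and $Q_2=\int_{R-M}^Rj\,ds$.

Since $j$ is bounded, Eq. (8) gives $u\in H^1$, then $j\in H^1$ and $u\in H^2$. Hence $u$ is continuously differentiable, and $v$ is continuous up to the real axis.

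## I. Field-induced phase

Let $\Omega=\partial_s\varphi_B$ and $\rho(s)=1+\mathrm{dist}(s,R\mathbb Z)$. We show that $R\to\infty$ and

$$
\begin{gathered}
\Omega(s)\to s\ \text{ locally uniformly},\\
|\Omega|\ge c\rho^{3/4},\quad |\Omega'|\le2|\Omega|/\rho\quad\text{for }\rho\ge2.
\end{gathered} \tag{S1}
$$

With $\vartheta=\pi y/L$, Eq. (2) is proportional to

$$
\omega(\vartheta)=\int dX\,f(X/\pi)\arctan\frac{\sin\vartheta}{\sinh|X|}.
$$

Each arctangent is concave on $[0,\pi]$ and symmetric about $\pi/2$. Thus $\omega$ increases on $[0,\pi/2]$, Eq. (3) has a unique solution at high field, and $R\to\infty$. Concavity and positivity also give the bound on $\Omega'$.

For $f=1$, one has $\omega=4\sum_{n\ \mathrm{odd}}\sin(n\vartheta)/n^2$ and $\omega''=-2/\sin\vartheta$. In general, therefore, $0\le-\omega''\le2\sup f/\sin\vartheta$. Put $g=\omega/\vartheta$ on $(0,\pi/2]$. Integrating $(\vartheta^2g')'=\vartheta\omega''$ from zero gives $0\le-\vartheta g'\le C$. Hence $g\ge c$ and $|g(s\vartheta)-g(\vartheta)|\le C|\ln s|$.

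For $0<s\le R/2$, we have $\Omega(s)=s\,g(\pi s/R)/g(\pi/R)$. The ratio tends to one whether $g(0^+)$ is finite or infinite. Monotonicity of $\Omega$ makes the convergence locally uniform. For $1\le s\le R/2$, the same estimates give $\Omega\ge s/(1+C\ln s)\ge cs^{3/4}$. This proves Eq. (S1).

## II. Current in the interior

Equation (9) and $|j|\le\kappa$ imply

$$
|v'(s+it)|\le\kappa/t,\qquad |v(s+is)|\le\sqrt2\,\kappa. \tag{S2}
$$

The first bound follows from $v'=-\pi^{-1}\int_{\mathbb R}j\,(\zeta-s')^{-2}ds'$. The second uses $|\zeta^2-s'^2|\ge(|\zeta|^2+s'^2)/\sqrt2$ on the diagonal.

Define $V$ by $\kappa V=\sup_s|v(s+i)|$. Then $|v(s+it)|\le\kappa(V+|\ln t|)$ for $0<t\le1$.

On the junction, $\Omega j=(\varphi'-u')j=-\kappa(\cos\varphi)'+\frac12\mathrm{Im}\,v^2$. Since $\partial_tv^2=i\partial_sv^2$, this can be written as

$$
\begin{gathered}
\Omega j=P'+\tfrac12\mathrm{Im}\,v(s+i)^2,\\
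P=-\kappa\cos\varphi-\tfrac12\mathrm{Re}\int_0^1v(s+it)^2\,dt,
\end{gathered} \tag{S3}
$$

with $|P|\le C\kappa(1+V^2)$.

We first bound $V$. By periodicity, $v(s_0+i)=\int_{-R}^RKj\,ds$, where $K=(2R)^{-1}\cot[\pi(s_0+i-s)/2R]$. This kernel satisfies $|K|+|K'|\le C/d$, where $d$ is one plus the distance from $s$ to $s_0$ modulo $2R$.

Choose $\rho_0\ge2$. Where $\rho\ge\rho_0$, substitute for $j$ from Eq. (S3) and integrate by parts using Eq. (S1). This gives

$$
\frac{|v(s_0+i)|}{\kappa}\le C\int_{\rho<\rho_0}\frac{ds}{d}+C(1+V^2)\int_{\rho\ge\rho_0-1}\frac{ds}{d\,\rho^{3/4}}. \tag{S4}
$$

The integrals run over one period, and the enlarged second domain absorbs the boundary terms. The first integral is at most $C\ln\rho_0$. By the Cauchy–Schwarz inequality, the second is at most $C\rho_0^{-1/4}$. Taking $\rho_0=(2+V)^8$ yields $V\le C\ln(2+V)$, and hence $V\le C$.

Now take $\rho_0=2$ in Eq. (S4) and split the integral at $d=\rho(s_0)/2$. We find

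$$
|v(s+i)|\le C\kappa\rho^{-3/4}\ln(1+\rho)\le C\kappa\rho^{-1/2}.
$$

Dividing Eq. (S3) by $\Omega$ and integrating by parts again gives

$$
\left|\int_{s_1}^{s_2}j\,ds\right|\le C\kappa M^{-3/4}\qquad(M\le s_1\le s_2\le R-M). \tag{S5}
$$

In particular, $\int_0^Rj\,ds=Q_1+Q_2+o(\kappa)$.

Summing the cosine series of Eq. (8) also gives

$$
\begin{aligned}
u(R)-u(0)&=\frac2\pi\int_0^Rj\,\ln\cot\frac{\pi s}{2R}\,ds\\
&=\frac2\pi\left[Q_1-Q_2+o(\kappa)\right]\ln R.
\end{aligned} \tag{S6}
$$

For the last step, replacing the kernel by $\pm\ln R$ on the two edge intervals costs $O(\kappa M\ln M)$. The kernel is monotonic, so Eq. (S5) bounds the interior contribution by $C\kappa M^{-3/4}\ln R$.

## III. Edge identity

### Conserved forms

Let $\Pi=\bar\psi_1\psi_2$. On the wall, $\mathrm{Re}\,w=0$, and Eq. (10) gives $\partial_t|\psi_1|^2=-z\,\mathrm{Re}\,\Pi$ and $\partial_t|\psi_2|^2=-\mathrm{Re}\,\Pi$. Thus $D$ is constant there.

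On the junction, $w=\varphi'-(\Omega-s)-ij$, and

$$
\begin{aligned}
\left(|\psi_1|^2+z|\psi_2|^2\right)'&=jD,\\
\left(e^{i\varphi}\Pi\right)'&=\tfrac i2e^{i\varphi}D+i(\Omega-s)e^{i\varphi}\Pi .
\end{aligned}
$$

Because $j=\kappa\sin\varphi$, the terms containing $D$ cancel in $N'$. This leaves

$$
N'=-2\kappa(\Omega-s)\,\mathrm{Im}\,(e^{i\varphi}\Pi).
$$

Only $\mathrm{Im}\,w$ and $z$ enter the growth rate of $|\psi|$ on the real axis, so $|\psi(s)|\le e^{CM}|\psi(M)|$ on $[0,M]$. Since the field tends to infinity at fixed $M$, Eq. (S1) gives

$$
N(0)=N(M)+o(1)\,|\psi(M)|^2. \tag{S7}
$$

### Landau–Zener factor

We fix the solution by $\psi(\zeta_0)=(1,0)$ at $\zeta_0=(1+i)M$. Let $\Gamma$ be the path $iM\to\zeta_0\to M$ along two sides of a square. The ratio $r=\psi_2/\psi_1$ obeys

$$
r'=\tfrac i2\left(1-2wr-zr^2\right). \tag{S8}
$$

On $\Gamma$, Eq. (S2) gives $|v|\le\kappa[3+\ln(M/t)]$. Therefore $\int_\Gamma|v|\,|d\zeta|\le CM$, and for large $M$ also $|v|\le M/2+\kappa\max(0,-\ln t)$.

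Let $\sigma$ be the distance from $\zeta_0$ along either side. On both sides,

$$
\partial_\sigma|r|\le\tfrac12\left(1+|z||r|^2\right)-(M-|v|)\,|r|.
$$

As long as $|z||r|^2\le1$, Gronwall's inequality gives $|r|\le2e^\kappa/M$. For large $M$, this bound therefore holds on all of $\Gamma$.

Rewrite Eq. (S8) as

$$
r=\frac1{2\zeta}+\frac{ir'-vr-zr^2/2}{\zeta}.
$$

Integrating the $r'$ term by parts yields $\int_\Gamma r\,d\zeta=-i\pi/4+O(1/M)$. Moreover, $\mathrm{Im}\int_\Gamma w\,d\zeta=-Q_1$ by Cauchy's theorem, since $w\,d\zeta$ is real on the wall. From $(\ln\psi_1)'=\frac i2(w+zr)$ we obtain

$$
\ln\left|\frac{\psi_1(M)}{\psi_1(iM)}\right|^2=Q_1+\frac{\pi z}{4}+O(1/M).
$$

At the endpoints, $D=|\psi_1(iM)|^2[1+o(1)]$ and $N(M)=|\psi_1(M)|^2[1+o(1)]$. With Eq. (S7), the values at the corner satisfy

$$
D>0,\qquad N/D=e^{Q_1+\pi z/4}\,[1+o(1)], \tag{S9}
$$

uniformly for bounded real $z$.

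Suppose $\kappa_\infty>0$. Inserting Eq. (S9) into Eq. (13) at $z=z_\pm$ proves Eq. (15) up to $o(1)$. If $Z(z)=0$ for a real $z\ne0$, the same equations give $Q_1=F(z)+o(1)$. Together with Eq. (15), this shows that

$$
\begin{aligned}
Z(z)=0,\ z>0\quad&\Longrightarrow\quad Q_1=-Q_++o(1),\\
Z(z)=0,\ z<0\quad&\Longrightarrow\quad Q_1=Q_-+o(1).
\end{aligned} \tag{S10}
$$

## IV. Saturation of the edge bounds

We continue with $\kappa_\infty>0$. Since $Q_1$ is bounded, Eq. (S9) lets us choose $z_1\ge16\kappa_{\max}^2$, independent of $M$, such that $N/D\ge4$ at $z=z_1$ and $0<N/D\le1/4$ at $z=-z_1$.

**Winding property.** There is a constant $A$, depending on $M$ but not on the field, for which the following holds. On the set of states where $Z$ has no zero in $[0,z_1]$, there is a locally constant function $\nu$ with $|\nu-\alpha_1|<A$. The same is true for $[-z_1,0]$.

To prove this, we compare the argument of $Z$ at the two ends of the interval.

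*Dependence on the current.* The vector $\psi(0)$ is obtained by integrating Eq. (10) along the diagonal from $\zeta_0$. It is thus defined for every $j$ in the set $\mathcal J=\{j\in L^\infty(0,\infty):|j|\le\kappa_{\max}\}$, which is convex and weak-* compact. By Eq. (S2) and dominated convergence, $\psi(0)$ is continuous in $(j,z)$. It is also entire in $z$.

With $\sigma$ the distance from $\zeta_0$ along the diagonal,

$$
\partial_\sigma\Pi=-i\,\mathrm{Im}(e^{-i\pi/4}v)\,\Pi+\tfrac12\left(e^{-i\pi/4}|\psi_1|^2+e^{i\pi/4}z|\psi_2|^2\right).
$$

Let $E=|\psi_1|^2+z_1|\psi_2|^2\ge2\sqrt{z_1}\,|\Pi|$. Both $\partial_\sigma\mathrm{Re}\,\Pi$ at $z=z_1$ and $-\partial_\sigma\mathrm{Im}\,\Pi$ at $z=-z_1$ are at least

$$
\frac{E}{2\sqrt2}-\sqrt2\,\kappa_{\max}|\Pi|>0.
$$

Since $\Pi(\zeta_0)=0$, it follows that $\psi_1\psi_2\neq0$ at the corner for $z=\pm z_1$ and every $j\in\mathcal J$. As $\mathcal J$ is convex and compact, $\psi_1\psi_2$ has a continuous, bounded argument on it.

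*The ends $z=\pm z_1$.* For stationary states, the last term of $N$ in Eq. (11) is at most $E/4$ in magnitude. Our choice of $z_1$ then implies $\big||\psi_1|^2-z_1|\psi_2|^2\big|\le E/2$ at the corner, for both signs of $z$. Hence

$$
|2z\psi_1\psi_2|\ge\tfrac12\sqrt{3z_1}\,E>3\kappa E.
$$

The remaining terms of $Z$ total at most $\kappa E$. So $Z(\pm z_1)$ also has a continuous argument, bounded uniformly over all states and fields.

*The end $z=0$.* Here $Z=\kappa e^{-i\alpha_1}\exp\left(i\int_{\zeta_0}^0w\,d\zeta\right)$. Its modulus is bounded below, and its argument is $-\alpha_1$ plus a bounded continuous function.

*The interval between.* The entire function $Z(z)/Z(0)+\overline{Z(\bar z)/Z(0)}$ equals $2$ at the origin and is uniformly bounded for $|z|\le2z_1$. By Jensen's formula, it has a bounded number of zeros in $[-z_1,z_1]$. Between consecutive zeros, $Z/Z(0)$ stays in a half-plane. If $Z$ does not vanish between $0$ and $\pm z_1$, its argument therefore changes by a bounded amount.

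Continue the argument from $z=0$ to $z=\pm z_1$, and subtract it from the bounded argument constructed there. The difference $\nu$ is continuous, lies in $2\pi\mathbb Z$, and differs from $\alpha_1$ by a bounded amount. This proves the winding property.

## V. Joining the two edges

### States with prescribed end phases

Let $(\alpha_1,\alpha_2)$ range over a segment or rectangle on which $|\alpha_2-\alpha_1-\Delta|\le R$. Given $j$ on $[0,R]$ with $|j|\le\kappa$, solve Eq. (8) for $u$ and set

$$
\varphi=\alpha_1+(1+\tau)\left[\varphi_B-\varphi_B(0)\right]+u-u(0).
$$

We choose $\tau$ so that $\varphi(R)=\alpha_2$, that is,

$$
\tau\Delta=\alpha_2-\alpha_1-\Delta-[u(R)-u(0)]. \tag{S11}
$$

The map $j\mapsto\kappa\sin\varphi$ is continuous in the weak $L^2$ topology, because $j\mapsto u-u(0)$ is compact into $C[0,R]$. Let $X$ be the compact metrizable set of triples $(j,\alpha_1,\alpha_2)$ for which $j$ is a fixed point.

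Each point of $X$ is a stationary state at the field $(1+\tau)B_0$. The integral in Eq. (S6) is $O(R)$ and $\Delta\ge cR^{7/4}$, so $\tau\to0$ uniformly. Hence Eq. (S1) holds for $(1+\tau)\Omega$, and Secs. II–IV apply on $X$. We seek states with $\tau=0$.

We use the following **intersection property**, a version of the Poincaré–Miranda and Browder theorems [15]. Suppose that for each parameter there is a continuous function $d_i$ on $X$, nonpositive on the lower face and nonnegative on the upper face. Then the $d_i$ have a common zero in $X$.

To see this, extend the $d_i$ by Tietze's theorem. Apply the Schauder–Tychonoff theorem to the map that sends $j$ to $\kappa\sin\varphi$ and subtracts $d_i$ from the $i$th parameter, truncating the result to its interval. A fixed point lies in $X$, and the sign conditions force $d_i=0$.

### Finite coupling

Let $\kappa_\infty>0$. Equations (15) and (S5) give $I_c\le I_*[1+o(1)]$.

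For the reverse inequality, fix a small $\delta>0$ and put $Q^*=Q_--\delta$. Take $M$, and then the field, so large that all $o(1)$ terms are much smaller than $\delta$. Consider the rectangle

$$
|\alpha_1|\le A,\qquad|\alpha_2-\alpha_2^0|\le A,\qquad \alpha_2^0=\Delta+\frac2\pi(Q^*-Q_+)\ln R .
$$

Let $X_2\subset X$ be the closed set where the function $Z$ of the reflected state $-\varphi(R-s)$ has a zero in $[0,z_1]$. On $X_2$, Eq. (S10) gives $Q_2=Q_++o(1)$.

Outside $X_2$, the winding property provides a locally constant $\nu_2$ with $|\nu_2-\alpha_2|<A$. Define $d_2=\pm\min[1,\mathrm{dist}(\cdot,X_2)]$, with the plus sign exactly where $\nu_2>\alpha_2^0$. This function is continuous, vanishes only on $X_2$, and has the required signs on the faces.

The set $X_2$ contains a connected subset $Y$ that meets both faces $\alpha_1=\pm A$. Otherwise, $X_2$ would split into two disjoint compact sets, one avoiding the upper face and the other avoiding the lower face. We could then choose a continuous $d_1$ equal to $-1$ on the first set and the lower face, and to $+1$ on the second set and the upper face. This would contradict the intersection property.

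No constant $\nu$ lies at distance less than $A$ from both $A$ and $-A$. By the winding property and Eq. (S10), $Y$ therefore contains a state with $Q_1=-Q_++o(1)$ and a state with $Q_1=Q_-+o(1)$. On $Y$, Eqs. (S6) and (S11) give

$$
\tau\Delta=\frac2\pi\left[Q^*-Q_1+o(1)\right]\ln R .
$$

Thus $\tau$ takes both signs on $Y$ and vanishes at some point. That state exists at the prescribed field and has $Q_1+Q_2=Q_-+Q_+-\delta+o(1)$.

Since $\delta$ is arbitrary, $I_c/I_*\to1$. In this case $b\to\infty$, and we show below that then $S\to1$. Equation (5) follows.

### Vanishing coupling

Let $\kappa_\infty=0$, so that $\eta\simeq\sqrt{\pi/2}\,\kappa$. Integrating $v$ along $0\to(1+i)s\to s$ and using Eq. (S2) gives $|u(s)-u(0)|\le5\kappa s$. Therefore $\varphi=\alpha_1+s^2/2+o(1)$ on $[0,M]$, with an error that vanishes at fixed $M$. The reflected statement holds at the other edge.

Set $\theta_1=\alpha_1+\pi/4$ and $\theta_2=\alpha_2-\pi/4$. The Fresnel integral gives $Q_i=\eta[\sin\theta_i+o(1)]$. Equations (S5), (S6), and (S11) become

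$$
\begin{gathered}
I/I_*=\tfrac12(\sin\theta_1+\sin\theta_2)+o(1),\\
\tau\Delta=G(\theta_1,\theta_2)-\chi+o(b).
\end{gathered} \tag{S12}
$$

After passing to a subsequence, there are two cases.

*Case $b\to\infty$.* Fix $0<\delta<1$ and choose $\theta_2\in\pi/2+2\pi\mathbb Z$ within $\pi$ of $\chi-\delta b$. On the segment $0\le\theta_1\le\pi/2$,

$$
\tau\Delta=b\left[1-\delta-\sin\theta_1+o(1)\right].
$$

This has opposite signs at the two ends. The intersection property gives a state with $\tau=0$ and $I/I_*=1-\delta/2+o(1)$. With Eq. (S12), we conclude that $I_c/I_*\to1$. Applying the intermediate value theorem to $G-\chi$ on the same segment shows that $S\to1$ uniformly in $\chi$.

*Case $b\to b_\infty<\infty$.* We may assume $\chi\to\chi_\infty$ modulo $2\pi$, absorbing the multiples of $2\pi$ into $\theta_2$. Write $S_\infty=S(\chi_\infty,b_\infty)$. By Eq. (S12), every limit point of the phases of states with $\tau=0$ satisfies the limiting constraint. Hence $\limsup I_c/I_*\le S_\infty$. If $S_\infty=0$, this suffices, since $I_c\ge0$.

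If $S_\infty>0$, a maximizer in Eq. (6) is not a local extremum of $G$. Indeed, such an extremum would require one phase to be a local maximum of $\theta+b_\infty\sin\theta$ and the other a local minimum. Their sines would then be opposite, and the current would vanish.

There are consequently segments, arbitrarily close to the maximizer, at whose ends $G-\chi_\infty$ has opposite signs. On each, the intersection property gives a state with $\tau=0$ at high field. Thus $I_c/I_*\to S_\infty$. The same two arguments without the error terms give $S(\chi,b)\to S_\infty$. This completes the proof of Eq. (5).
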